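\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IC}{\mathbb{C}}
\renewcommand{\H}{\mathfrak{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathscr{K}}
\renewcommand{\L}{\mathscr{L}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\HJB}{\mathsf{HJB}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

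\begin{document}

\title[A short proof of the dual formula]{A short proof of the dual formula for the noncommutative transport distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wirth's dual formula for the noncommutative transport distance of Carlen and Maas and its entropic regularization. After an inverse-square barrier is added, the action has a minimizer among curves of invertible density matrices. The momentum of this minimizer is a smooth Hamilton--Jacobi--Bellman subsolution, and it is almost optimal when the barrier is small. No duality or minimax theorem is used, and the action is never extended to singular density matrices.
\end{abstract}

\maketitle

\section*{Introduction}

The squared $L^2$-Wasserstein distance has two dynamical descriptions. It is the least kinetic energy of a solution of the continuity equation \cite{BB00}, and it is given by a supremum over subsolutions of the Hamilton--Jacobi equation \cite{OV00,BGL01}:
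\begin{equation*}
\frac12W_2^2(\mu_0,\mu_1)=\sup\left\{\int u_1\,d\mu_1-\int u_0\,d\mu_0:\dot u_t+\frac12\abs{\nabla u_t}^2\leq0\right\}.
\end{equation*}
Carlen and Maas \cite{CM17,CM20} took the first description as the model for a distance between density matrices, and Becker and Li \cite{BL21} defined an entropic regularization of it. Wirth proved that the second description carries over as well. In the notation of Section \ref{sec:setting}, his result \cite[Theorem 3.5]{Wir22} is the following.

\begin{theorem*}
Let $(P_t)$ be an ergodic quantum Markov semigroup with detailed balance on a unital $\ast$-subalgebra $\A$ of $M_n(\IC)$, with generator $\L$. Let $\vec\Lambda$ be a symmetric family of operator connections and $\epsilon\geq0$. For all invertible density matrices $\rho_0,\rho_1\in\A$,
\begin{equation*}
\frac12\W_{\vec\Lambda,\epsilon}^2(\rho_0,\rho_1)=\sup_A\tau(A(1)\rho_1-A(0)\rho_0),
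\end{equation*}
where $A$ runs through the self-adjoint solutions, of class $H^1$ or equivalently of class $C^\infty$, of
\begin{equation*}
\tau((\dot A+\epsilon\L A)\mu)+\frac12\norm{\nabla A}_\mu^2\leq0\qquad\text{for all density matrices }\mu\in\A.
\end{equation*}
\end{theorem*}

The case of the arithmetic mean with $\epsilon=0$ is due to Chen, Gangbo, Georgiou and Tannenbaum \cite{CGGT20}. The analogous formula on graphs was proved by Gangbo, Li and Mou \cite{GLM19} with a minimax theorem, and by Erbar, Maas and Wirth \cite{EMW19} with the Fenchel--Rockafellar theorem. Both \cite{Wir22} and the recent extension to graphs with source terms \cite{MWX26} follow the second route. In all these works the action has to be studied on degenerate densities. In \cite{Wir22} this means extending it to singular matrices, showing that the extension does not lower the infimum, and identifying it by a further approximation as a Legendre transform on a space of curves. Smooth subsolutions are then obtained by mollification.

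In this article we prove the theorem without any of these steps, by exhibiting the subsolutions. The starting point is an observation made for graphs in \cite[Section 3]{GLM19}: a solution of Hamilton's equations with strictly positive density yields equality of the primal and dual values. It is also shown there that minimizers can touch the boundary even if their endpoints do not, so this observation alone does not give duality. We therefore add $\frac\delta2\tau(\rho^{-2})$ to the Lagrangian. By the Cauchy--Schwarz inequality, $\log\det\rho$ then stays bounded along a minimizing sequence, so there is an invertible minimizer. In Hamilton's equation for its momentum $A$, the barrier only contributes the term $-\delta\rho^{-3}$. This is a negative matrix, so $A$ is an exact subsolution. The duality gap is at most twice the barrier term, which tends to zero with $\delta$. Only numbers, and not curves, have to converge in this limit.

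The devices involved are classical. That minimizers of barrier problems provide feasible points of the dual problem is a basic principle of interior point methods \cite{FM68}; see \cite{Mal23} for such methods in optimal control. Logarithmic barriers have been used to compute discretized transport geodesics, in \cite{NT21} for measures and in \cite{DEO26} for density matrices. That an inverse-square singularity excludes collisions of curves of finite action is Gordon's strong force principle \cite{Gor75}. Our contribution is to combine these ideas into a proof of the dual formula.

We share two elementary inequalities with \cite{Wir22}, namely Proposition \ref{prop:weak} and Lemma \ref{lem:tangent}, and prove both below. Apart from the facts on generators and operator connections recalled in Section \ref{sec:setting}, we use only the direct method in $H^1(0,1)$ and a first variation. Like \cite{Wir22}, we make no claim that the supremum is attained.

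\section{Setting and basic definitions}\label{sec:setting}

We work in the setting of \cite{Wir22}. Let $\A$ be a unital $\ast$-subalgebra of $M_n(\IC)$ and $\tau$ the normalized trace. Inner products, norms and adjoints $\dagger$ refer to $\langle X,Y\rangle=\tau(X^\ast Y)$. We denote by $\A_h$, $\A_+$ and $\A_{++}$ the self-adjoint, the positive and the positive invertible elements of $\A$, and we put
\begin{equation*}
\S(\A)=\{\rho\in\A_+:\tau(\rho)=1\},\qquad\S_+(\A)=\S(\A)\cap\A_{++}.
\end{equation*}

Let $P_t=e^{t\L}$ be a semigroup of unital completely positive maps on $\A$. We assume that it is \emph{ergodic}, that is, $\ker\L=\IC1$, and that it extends to such a semigroup of maps on $M_n(\IC)$ satisfying the \emph{detailed balance condition} $\tau((P_tX)^\ast Y\sigma)=\tau(X^\ast(P_tY)\sigma)$ for some $\sigma\in\S_+(\A)$. The extension need not be ergodic. Alicki's theorem (\cite[Theorem 3]{Ali76}, \cite[Theorem 3.1]{CM17}) provides a finite set $\J$ with an involution $j\mapsto j^\ast$, matrices $V_j$ with $V_{j^\ast}=V_j^\ast$ and real numbers $\omega_j=-\omega_{j^\ast}$ such that
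\begin{equation*}
\L A=\sum_{j\in\J}\left(e^{-\omega_j/2}V_j^\ast[A,V_j]-e^{\omega_j/2}[A,V_j]V_j^\ast\right).
\end{equation*}
Put $\partial_jA=[V_j,A]$ and $\H_{\A,\J}=\bigoplus_{j\in\J}\A$, and define
\begin{equation*}
\nabla\colon\A\to\H_{\A,\J},\quad\nabla A=(\partial_jA)_{j\in\J},\qquad\div=-\nabla^\dagger.
\end{equation*}
(If the $\partial_j$ do not leave $\A$ invariant, take copies of $M_n(\IC)$ in the direct sum. Nothing below changes.) Since $\nabla A=0$ implies $\L A=0$, we have $\ker\nabla=\IC1$.

An \emph{operator connection} \cite{KA80} is a binary operation $\Lambda$ on positive operators that is monotone in both arguments, is continuous along decreasing sequences, and satisfies $C\Lambda(X,Y)C\leq\Lambda(CXC,CYC)$ for $C\geq0$. We need two results of Kubo and Ando \cite[Theorems 3.4 and 3.5]{KA80}. First, $\Lambda$ is a mixture of weighted harmonic means: there is a finite positive measure $\nu$ on $[0,1]$ such that
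\begin{equation}\label{eq:KA}
\Lambda(X,Y)=\int_{[0,1]}\left((1-s)X^{-1}+sY^{-1}\right)^{-1}d\nu(s)
\end{equation}
for invertible $X,Y\geq0$. Second, for all $X,X',Y,Y'\geq0$,
\begin{equation}\label{eq:super}
\Lambda(X+X',Y+Y')\geq\Lambda(X,Y)+\Lambda(X',Y').
\end{equation}

We fix a family $\vec\Lambda=(\Lambda_j)_{j\in\J}$ of operator connections that is \emph{symmetric}, meaning $\Lambda_{j^\ast}(X,Y)=\Lambda_j(Y,X)$. The $\Lambda_j$ are taken to be nonzero, as they implicitly are in \cite{Wir22}, so that the inverse in \eqref{eq:W} exists. For $\rho\in\A_+$ let $L(\rho)$ and $R(\rho)$ be left and right multiplication by $\rho$, and set
\begin{equation*}
[\rho]_j=\Lambda_j(L(\rho),R(\rho)),\qquad[\rho]=\bigoplus_{j\in\J}[\rho]_j,\qquad\norm{\bV}_\rho^2=\langle\bV,[\rho]\bV\rangle.
\end{equation*}
By \eqref{eq:KA}, the map $\rho\mapsto[\rho]$ is smooth and $1$-homogeneous on $\A_{++}$, with positive definite values. If $\rho\in\A_{++}$ has the spectral decomposition $\sum_k\lambda_kE_k$, then
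\begin{equation}\label{eq:spectral}
[\rho]_jX=\sum_{k,l}\Lambda_j(\lambda_k,\lambda_l)E_kXE_l.
\end{equation}

Fix $\epsilon\geq0$ and $\rho_0,\rho_1\in\S_+(\A)$. Let $\Gamma$ be the set of curves $\rho\in H^1([0,1];\S_+(\A))$ from $\rho_0$ to $\rho_1$. It contains the line segment, and each of its elements is continuous and hence has compact range in $\S_+(\A)$. Let $\CE_\epsilon(\rho_0,\rho_1)$ consist of the pairs $(\rho,\bV)\in\Gamma\times L^2([0,1];\H_{\A,\J})$ with $\dot\rho+\div\bV=\epsilon\L^\dagger\rho$ a.e. Then $\W_{\vec\Lambda,\epsilon}$ is defined by
\begin{equation}\label{eq:W}
\W_{\vec\Lambda,\epsilon}^2(\rho_0,\rho_1)=\inf_{(\rho,\bV)\in\CE_\epsilon(\rho_0,\rho_1)}\int_0^1\langle\bV,[\rho]^{-1}\bV\rangle\,dt.
\end{equation}
The distance of \cite{CM17} ($\epsilon=0$) and its regularization in \cite{BL21} ($\epsilon>0$) belong to the symmetric family given on scalars by $\Lambda_j(x,y)=\int_0^1e^{\omega_j(s-1/2)}x^sy^{1-s}\,ds$.

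\section{Traceless potentials}

To vary curves freely, we solve the continuity equation by a potential, as in \cite{CM17,CM20}. The appropriate real Hilbert space is $\A_0=\{A\in\A_h:\tau(A)=0\}$. For $\rho\in\A_{++}$ let $\K_\rho=\nabla^\dagger[\rho]\nabla$.

\begin{lemma}\label{lem:K}
The operator $\K_\rho$ maps $\A_h$ into $\A_0$ and is positive definite on $\A_0$.
\end{lemma}
\begin{proof}
Let $A,B\in\A_h$. We have $(\partial_jA)^\ast=-\partial_{j^\ast}A$, and $([\rho]_jX)^\ast=[\rho]_{j^\ast}X^\ast$ by \eqref{eq:spectral} and symmetry. Complex conjugation therefore exchanges the terms $j$ and $j^\ast$ in
\begin{equation*}
\tau(B\K_\rho A)=\sum_{j\in\J}\langle\partial_jB,[\rho]_j\partial_jA\rangle.
\end{equation*}
So this number is real for all $B\in\A_h$, and it vanishes for $B=1$. Hence $\K_\rho A\in\A_0$. Finally, $\langle A,\K_\rho A\rangle=\norm{\nabla A}_\rho^2>0$ unless $A\in\ker\nabla=\IC1$.
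\end{proof}

Negative powers of $\K_\rho$ will refer to its restriction to $\A_0$. They depend smoothly on $\rho$. Since $\L$ preserves adjoints and $\L1=0$, the operator $\L^\dagger$ also maps $\A_h$ into $\A_0$. Thus every $\rho\in\Gamma$ has a \emph{potential} $U_\rho=\K_\rho^{-1}(\dot\rho-\epsilon\L^\dagger\rho)\in L^2([0,1];\A_0)$ and an \emph{action}
\begin{equation*}
\E(\rho)=\frac12\int_0^1\norm{\nabla U_\rho}_\rho^2\,dt=\frac12\int_0^1\norm{\K_\rho^{-1/2}(\dot\rho-\epsilon\L^\dagger\rho)}^2\,dt.
\end{equation*}
By construction $(\rho,[\rho]\nabla U_\rho)\in\CE_\epsilon(\rho_0,\rho_1)$, and so
\begin{equation}\label{eq:WE}
\frac12\W_{\vec\Lambda,\epsilon}^2(\rho_0,\rho_1)\leq\inf_\Gamma\E.
\end{equation}

\section{Duality}

We now prove the theorem, beginning with the constraint of the dual problem.

\begin{definition}
The set $\HJB_{\vec\Lambda,\epsilon}$ of \emph{Hamilton--Jacobi--Bellman subsolutions} consists of those $A\in H^1([0,1];\A_h)$ which satisfy, for a.e. $t$,
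\begin{equation*}
\tau((\dot A(t)+\epsilon\L A(t))\mu)+\frac12\norm{\nabla A(t)}_\mu^2\leq0\qquad\text{for all }\mu\in\S(\A).
\end{equation*}
\end{definition}

One half of the formula is the usual verification argument.

\begin{proposition}\label{prop:weak}
If $A\in\HJB_{\vec\Lambda,\epsilon}$, then $\tau(A(1)\rho_1-A(0)\rho_0)\leq\frac12\W_{\vec\Lambda,\epsilon}^2(\rho_0,\rho_1)$.
\end{proposition}
\begin{proof}
For $(\rho,\bV)\in\CE_\epsilon(\rho_0,\rho_1)$ we have a.e.
\begin{align*}
\frac d{dt}\tau(A\rho)&=\tau((\dot A+\epsilon\L A)\rho)+\langle\nabla A,\bV\rangle\\
&\leq-\frac12\norm{\nabla A}_\rho^2+\abs{\langle\nabla A,\bV\rangle}\leq\frac12\langle\bV,[\rho]^{-1}\bV\rangle.
\end{align*}
Integrate and take the infimum.
\end{proof}

For the other half we introduce the barrier
\begin{equation*}
\B(\rho)=\frac12\int_0^1\tau(\rho^{-2})\,dt=\frac12\norm{\rho^{-1}}_{L^2}^2,
\end{equation*}
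which is finite for every $\rho\in\Gamma$.

\begin{lemma}\label{lem:min}
For every $\delta>0$ the functional $\E+\delta\B$ has a minimizer in $\Gamma$.
\end{lemma}
\begin{proof}
Let $(\gamma_k)$ be a minimizing sequence, so that $\E(\gamma_k)$ and $\B(\gamma_k)$ are bounded. Every $\mu\in\S_+(\A)$ satisfies $\mu\leq n1$, and hence $\K_\mu\leq\K_{n1}$. The bound on $\E(\gamma_k)$ therefore shows that $(\gamma_k)$ is bounded in $H^1$. After passing to a subsequence, $\gamma_k$ converges uniformly and weakly in $H^1$ to a curve $\rho$ in $\S(\A)$ from $\rho_0$ to $\rho_1$. Moreover,
\begin{equation*}
\frac1n\abs{\log\det\gamma_k(t)-\log\det\rho_0}=\left\lvert\int_0^t\tau(\gamma_k^{-1}\dot\gamma_k)\,ds\right\rvert\leq\norm{\gamma_k^{-1}}_{L^2}\norm{\dot\gamma_k}_{L^2}
\end{equation*}
is bounded uniformly in $k$ and $t$. Hence $\det\rho(t)>0$ for all $t$, that is, $\rho\in\Gamma$.

It follows that $\gamma_k^{-1}\to\rho^{-1}$ and $\K_{\gamma_k}^{-1/2}\to\K_\rho^{-1/2}$ uniformly. So $\B(\gamma_k)\to\B(\rho)$, and $\K_{\gamma_k}^{-1/2}(\dot\gamma_k-\epsilon\L^\dagger\gamma_k)$ converges weakly in $L^2$ to $\K_\rho^{-1/2}(\dot\rho-\epsilon\L^\dagger\rho)$. Thus $\E(\rho)\leq\liminf_k\E(\gamma_k)$, and $\rho$ is a minimizer.
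\end{proof}

For $\rho\in\A_{++}$ and $A\in\A_h$ let $G(\rho,A)\in\A_h$ be the gradient of $\frac12\norm{\nabla A}_\rho^2$ with respect to $\rho$:
\begin{equation*}
\tau(G(\rho,A)X)=\frac d{ds}\bigg|_{s=0}\frac12\norm{\nabla A}_{\rho+sX}^2,\qquad X\in\A_h.
\end{equation*}
The map $G$ is smooth, and it is quadratic in $\nabla A$. The next inequality appears in \cite[Lemma 2.2]{EM12} for scalar means and in \cite[Lemma 3.4]{Wir22} for connections.

\begin{lemma}\label{lem:tangent}
For $\mu\in\A_+$ we have $\frac12\norm{\nabla A}_\mu^2\leq\tau(G(\rho,A)\mu)$, with equality if $\mu=\rho$.
\end{lemma}
\begin{proof}
For $s>0$, \eqref{eq:super} and the defining inequality of a connection with $C=\sqrt s$ give $[\rho+s\mu]\geq[\rho]+s[\mu]$. Equality holds for $\mu=\rho$ by homogeneity. Differentiate at $s=0$.
\end{proof}

\begin{theorem}[Duality formula]
For all $\epsilon\geq0$ and $\rho_0,\rho_1\in\S_+(\A)$,
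\begin{align*}
\frac12\W_{\vec\Lambda,\epsilon}^2(\rho_0,\rho_1)&=\sup\{\tau(A(1)\rho_1-A(0)\rho_0):A\in\HJB_{\vec\Lambda,\epsilon}\}\\
&=\sup\{\tau(A(1)\rho_1-A(0)\rho_0):A\in\HJB_{\vec\Lambda,\epsilon}\cap C^\infty([0,1];\A_h)\}.
\end{align*}
\end{theorem}
\begin{proof}
For $\delta\geq0$ put $m_\delta=\inf_\Gamma(\E+\delta\B)$. Since $0\leq\B<\infty$ on $\Gamma$, we have $m_\delta\searrow m_0$ as $\delta\searrow0$. By Proposition \ref{prop:weak} and \eqref{eq:WE}, it suffices to find for each $\delta>0$ a smooth subsolution $A$ with
\begin{equation}\label{eq:goal}
\tau(A(1)\rho_1-A(0)\rho_0)\geq m_0-2(m_\delta-m_0).
\end{equation}

Let $\rho$ be a minimizer from Lemma \ref{lem:min} and $U=U_\rho$. If $\eta\in C_c^\infty((0,1);\A_0)$, then $\rho+s\eta\in\Gamma$ for small $\abs s$. We may differentiate $(\E+\delta\B)(\rho+s\eta)$ under the integral sign, because the derivative of the integrand is dominated by a multiple of $1+\norm{\dot\rho}^2$. With the rule $(\K^{-1})'=-\K^{-1}\K'\K^{-1}$, we obtain at $s=0$
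\begin{equation*}
0=\int_0^1\Big(\tau\big(U(\dot\eta-\epsilon\L^\dagger\eta)\big)-\tau(G(\rho,U)\eta)-\delta\tau(\rho^{-3}\eta)\Big)\,dt=\int_0^1\tau(U\dot\eta-F\eta)\,dt,
\end{equation*}
where $F=\epsilon\L U+G(\rho,U)+\delta\rho^{-3}\in L^1([0,1];\A_h)$. So the weak derivative of $U$ is $-F+\tau(F)1$, the projection of $-F$ onto $\A_0$. In particular, we may take $U$ to be absolutely continuous. Put
\begin{equation*}
A(t)=U(t)-\left(\int_0^t\tau(F)\,ds\right)1.
\end{equation*}
Then $\nabla A=\nabla U$, $\L A=\L U$ and $\dot A=-F$. Hence the absolutely continuous pair $(\rho,A)$ satisfies a.e. Hamilton's equations
\begin{equation}\label{eq:Hamilton}
\dot\rho-\epsilon\L^\dagger\rho=\K_\rho A,\qquad\dot A+\epsilon\L A+G(\rho,A)=-\delta\rho^{-3}.
\end{equation}
This is an ordinary differential equation with a smooth vector field on $\A_{++}\times\A_h$, so $\rho$ and $A$ are smooth on $[0,1]$.

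By Lemma \ref{lem:tangent} and \eqref{eq:Hamilton}, every $\mu\in\S(\A)$ satisfies
\begin{equation}\label{eq:sub}
\tau((\dot A+\epsilon\L A)\mu)+\frac12\norm{\nabla A}_\mu^2\leq-\delta\tau(\rho^{-3}\mu).
\end{equation}
The right side is nonpositive, so $A\in\HJB_{\vec\Lambda,\epsilon}$. For $\mu=\rho(t)$ equality holds in \eqref{eq:sub}, and therefore
\begin{equation*}
\frac d{dt}\tau(A\rho)=\tau((\dot A+\epsilon\L A)\rho)+\tau(A\K_\rho A)=\frac12\norm{\nabla A}_\rho^2-\delta\tau(\rho^{-2}).
\end{equation*}
Integration gives
\begin{equation*}
\tau(A(1)\rho_1-A(0)\rho_0)=\E(\rho)-2\delta\B(\rho).
\end{equation*}
Since $\E(\rho)\geq m_0$ and $\delta\B(\rho)=m_\delta-\E(\rho)\leq m_\delta-m_0$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
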